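\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\let\mathcal\mathscr

\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\def\fg{\mathfrak{g}}
\def\fb{\mathfrak{b}}
\def\ft{\mathfrak{t}}
\def\fn{\mathfrak{n}}
\def\van{{\rm van}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}

\title{Debarre--Voisin fourfolds and the Cartan 3-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, entirely by hand, that the Debarre--Voisin fourfolds are hyper-K\"ahler and that, with their Pl\"ucker class, they are deformation-equivalent to $(S^{[2]},10h-33\delta)$, where $(S,h)$ is a K3 surface of degree 22. We deduce from this the description of their Hodge structure in terms of a hyperplane section of $G(3,10)$.
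\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold is called irreducible hyper-K\"ahler if it is simply connected and carries a holomorphic symplectic form which is, up to scalars, its only holomorphic $2$-form. The basic example in dimension $4$ is the Hilbert square $S^{[2]}$ of a K3 surface $S$ (\cite{be}). It satisfies
$$H^2(S^{[2]},\Z)=H^2(S,\Z)\oplus\Z\delta,$$
where $2\delta$ is the class of the divisor of nonreduced subschemes. This sum is orthogonal for the Beauville--Bogomolov form $(\ ,\ )$, which extends the intersection form of $S$, and one has $(\delta,\delta)=-2$ and $\int\alpha^4=3(\alpha,\alpha)^2$.

In \cite{dv}, Debarre and Voisin found a projective model for a $20$-dimensional family of deformations of $S^{[2]}$. Let $V_{10}$ be a complex vector space of dimension $10$. A form $\sigma\in\bigwedge^3V_{10}^*$ defines closed subschemes
$$Y_\sigma\subset G(6,V_{10})\quad{\rm and}\quad F_\sigma\subset G(3,V_{10}),$$
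whose points are the subspaces on which $\sigma$ restricts to zero. Their expected dimensions are $4$ and $20$.

Two pairs, each made of a compact K\"ahler manifold and a line bundle, are \emph{deformation-equivalent} if they can be joined by a chain of smooth proper families of such pairs over connected bases. The main theorem of \cite{dv} reads as follows.

\begin{theo}\label{main}
The scheme $Y_\sigma$ is smooth of dimension $4$ for $\sigma$ general. Whenever it is smooth of dimension $4$, it is an irreducible hyper-K\"ahler manifold, and $(Y_\sigma,\cO_{Y_\sigma}(1))$ is deformation-equivalent to $(S^{[2]},10h-33\delta)$, for any polarized K3 surface $(S,h)$ of degree $22$.
\end{theo}

Their other theorem concerns the variety $G_\sigma$ of flags $W_3\subset W_6$ with $[W_6]\in Y_\sigma$. It has projections $p:G_\sigma\to F_\sigma$ and $q:G_\sigma\to Y_\sigma$, and the fibers of $q$ are the $9$-dimensional Grassmannians $G(3,W_6)$. The subscript ``van'' denotes the kernel of the Gysin map to the cohomology of the ambient variety.

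\begin{theo}\label{hodge}
If $Y_\sigma$ and $F_\sigma$ are smooth of dimensions $4$ and $20$, the map $q_*p^*$ restricts to an isomorphism of Hodge structures
$$H^{20}(F_\sigma,\Q)_\van\simeq H^2(Y_\sigma,\Q)_\van$$
of bidegree $(-9,-9)$. The nonzero Hodge numbers of the first space are $h^{11,9}=h^{9,11}=1$ and $h^{10,10}=20$.
\end{theo}

Our purpose is to give a simple proof of Theorem \ref{main} and to obtain Theorem \ref{hodge} from it. The deformation type of $Y_\sigma$ can so far be found in the literature in the following ways.
\begin{enumerate}
\item Debarre and Voisin derive the hyper-K\"ahler property from the Hodge theory of $F_\sigma$. They then let $F_\sigma$ acquire a node, so that $Y_\sigma$ becomes singular and birational to $S^{[2]}$. They conclude with a singular variant of Huybrechts' theorem on birational hyper-K\"ahler manifolds, and with machine computations of intersection numbers and cohomology groups.
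\item Koll\'ar, Laza, Sacc\`a, and Voisin \cite{klsv} take the hyper-K\"ahler property and the birational map from \cite{dv}. They replace the last step by a general theorem, proved with the minimal model program.
\item Fu, Wang, and Zheng show in the recent preprint \cite{fwz} that every irreducible hyper-K\"ahler fourfold with $b_2=23$ is a deformation of $S^{[2]}$. This applies to $Y_\sigma$ by the first part of \cite{dv}.
\end{enumerate}

We use none of these results. Like Beauville and Donagi \cite{bedo} for lines on a cubic, we place $Y_\sigma$ and a Hilbert square in one \emph{smooth} family. It is obtained by letting $\sigma$ tend to the Cartan $3$-form $\sigma_0$ of the Lie algebra $\mathfrak{sp}_4$.

This specialization is not new, and the two papers in which it arises are the closest to ours. Hivert \cite{hi} described $Y_{\sigma_0}$, which is the Hilbert square of a quadric threefold. Debarre, Han, O'Grady, and Voisin, who study the period map of the family constructed in \cite{dv}, showed by an excess bundle analysis that $Y_\sigma$ tends to the Hilbert square of a sextic K3 surface (\cite{dhov}, Theorem 1.3). Propositions \ref{six} and \ref{family} below are thus due to these authors. One could assemble a proof of Theorem \ref{main} from their work and from the connectedness of the moduli space of polarized fourfolds (\cite{ap}), which rests on Verbitsky's Torelli theorem and on Markman's determination of the monodromy group.

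Our contribution is to remove the long or deep parts of that route, and to extend it to Theorem \ref{hodge}. First, Hivert's classification of the points and orbits of $Y_{\sigma_0}$ is not needed. Borel's fixed point theorem reduces everything, including the connectedness of $Y_\sigma$, to one tangent space, and both propositions are then proved from scratch (sections \ref{s2} and \ref{s3}). Second, one Beauville involution, for a quartic surface containing a conic, identifies the polarization. No Torelli or monodromy theorem for fourfolds is used. Third, Theorem \ref{hodge} follows from the same family by a parity argument (section \ref{s4}), in place of the residue calculus, Bott's theorem, and Guan's bound on $b_2$ used in \cite{dv}.

\medskip

\noindent{\bf Notation.} As in \cite{dv}, $\cS_d$ is the tautological subbundle on $G(d,V)$ and $\cE_d=\cS_d^*$. We set $G:=G(6,V_{10})$. It has dimension $24$, and $Y_\sigma$ is the zero scheme of $\sigma$ viewed as a section of the rank-$20$ bundle $\bigwedge^3\cE_6$.

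For $X$ smooth, $\widetilde{X\times X}$ is the blow-up of the diagonal, with exceptional divisor $\widetilde E$ and projections $p_1,p_2$ to $X$. Its quotient $r:\widetilde{X\times X}\to X^{[2]}$ by the exchange of factors is the universal family of length-$2$ subschemes. If $X$ is a K3 surface, $r^*$ is injective on $H^2(X^{[2]},\Z)$ and sends $\alpha+m\delta$ to $p_1^*\alpha+p_2^*\alpha+m[\widetilde E]$. In particular, $10h-33\delta$ is the line bundle that pulls back to $(\cO_S(1)\boxtimes\cO_S(1))^{10}(-33\widetilde E)$.

\section{The Cartan $3$-form and the sixfold $Y_{\sigma_0}$}\label{s2}

Let $(V_4,\omega)$ be a symplectic vector space of dimension $4$. We take for $V_{10}$ the Lie algebra $\fg=\Sym^2V_4$ of $\Sp(V_4)$. Up to nonzero constants, its bracket and its Killing form are given by
$$[u^2,v^2]=\omega(u,v)\,uv\quad{\rm and}\quad\kappa(u^2,vw)=\omega(u,v)\,\omega(u,w).$$
The Cartan $3$-form is the invariant alternating form
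$$\sigma_0(a,b,c)=\kappa(a,[b,c]).$$
Let $Q\subset G(2,V_4)$ be the variety of Lagrangian planes. In its Pl\"ucker embedding, it is a smooth quadric in $\P^4$. For $x\in Q$, the $3$-dimensional subspace $A_x:=\Sym^2x$ of $\fg$ satisfies
\begin{equation}\label{abelian}
[A_x,A_x]=0\quad{\rm and}\quad\kappa(A_x,x\cdot V_4)=0.
\end{equation}

\begin{prop}\label{six}
There is an isomorphism of schemes $j:Q^{[2]}\to Y_{\sigma_0}$ which sends a pair $\{x,y\}$ of transverse planes to $A_x\oplus A_y$. Moreover,
$$r^*j^*\cO_G(1)\simeq(\cO_Q(2)\boxtimes\cO_Q(2))(-\widetilde E).$$
\end{prop}

Fix a Borel subalgebra $\fb=\ft\oplus\fn$ of $\fg$, where $\ft$ is a Cartan subalgebra, and choose root vectors $e_\alpha$. There are four positive roots, two of them simple, and $\dim\fb=6$. Since $[\fb,\fb]=\fn=\fb^\perp$, the point $[\fb]$ lies on $Y_{\sigma_0}$. We need two facts about this point. Both are in \cite{hi}, and the proof of the second is Hivert's computation in dual form.

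\begin{lemm}\label{borel}
Every nonempty closed $\Sp(V_4)$-stable subset of $Y_{\sigma_0}$ contains $[\fb]$.
\end{lemm}

\begin{proof}
By Borel's fixed point theorem, the subset contains a point $[W]$ with $[\fb,W]\subset W$. Such a $W$ is the sum of $W\cap\ft$ and of some root spaces. Suppose that it contains $e_{-\alpha}$, with $\alpha>0$. Bracketing twice with $e_\alpha$, we see that it contains $h_\alpha:=[e_\alpha,e_{-\alpha}]$ and $e_\alpha$. This is impossible, because $\sigma_0(h_\alpha,e_\alpha,e_{-\alpha})=\kappa(h_\alpha,h_\alpha)\ne0$. Hence $W\subset\fb$, and both have dimension $6$.
\end{proof}

The Zariski tangent space to $Y_{\sigma_0}$ at a point $[W]$ is the kernel of the differential $d\sigma_0:\Hom(W,\fg/W)\to\bigwedge^3W^*$, which is given by
\begin{equation}\label{diff}
d\sigma_0(\varphi)(a,b,c)=\kappa(\varphi(a),[b,c])+\kappa(\varphi(b),[c,a])+\kappa(\varphi(c),[a,b]).
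\end{equation}

\begin{lemm}\label{tangent}
The tangent space to $Y_{\sigma_0}$ at $[\fb]$ has dimension at most $6$.
\end{lemm}

\begin{proof}
As $\kappa$ identifies $\fg/\fb$ with $\fn^*$, a tangent vector is a bilinear form $\psi:\fb\times\fn\to\C$ such that
$$\psi(a,[b,c])+\psi(b,[c,a])+\psi(c,[a,b])=0\quad\hbox{for all }a,b,c\in\fb.$$
For $a,b\in\ft$ and $c=e_\alpha$, this reads $\alpha(b)\psi(a,e_\alpha)=\alpha(a)\psi(b,e_\alpha)$, so that $\psi(\cdot,e_\alpha)\vert_\ft$ is a multiple of $\alpha$. The restriction of $\psi$ to $\ft\times\fn$ therefore depends on at most $4$ parameters.

Assume that this restriction is zero. For distinct positive roots $\alpha,\beta$ and $a\in\ft$, the triple $(a,e_\alpha,e_\beta)$ gives
$$\beta(a)\psi(e_\alpha,e_\beta)=\alpha(a)\psi(e_\beta,e_\alpha).$$
Since $\alpha$ and $\beta$ are linearly independent, $\psi(e_\alpha,e_\beta)=0$. If $\gamma=\alpha+\beta$ is a root, the triple $(e_\gamma,e_\alpha,e_\beta)$ then gives $\psi(e_\gamma,e_\gamma)=0$. So $\psi$ is determined by the $2$ numbers $\psi(e_\alpha,e_\alpha)$, for $\alpha$ simple.
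\end{proof}

\begin{proof}[Proof of Proposition \ref{six}]
We construct $j$ from a bundle of rank $4$, of a kind also used in \cite{dhov} and \cite{og2}. On $\widetilde{Q\times Q}$, consider the multiplication map
$$m:p_1^*\cS_2\otimes p_2^*\cS_2\to\fg\otimes\cO.$$
At a point $(x,y)$ with $x\ne y$, its kernel is $\bigwedge^2(x\cap y)=0$, so its image $x\cdot y$ has dimension $4$.

A point of $\widetilde E$ consists of a point $x\in Q$ and a nonzero tangent vector $\xi\in T_{Q,x}\subset\Hom(x,V_4/x)$, given up to scalars. Near it, let $s$ be an equation of $\widetilde E$, and let $(u_i,v_i)$ be the pull-back by $p_i$ of a local frame $(u,v)$ of $\cS_2$. Then $u_2=u_1+su'$ and $v_2=v_1+sv'$, and we may scale $\xi$ so that the values of $u'$ and $v'$ at our point are $\xi(u)$ and $\xi(v)$ modulo $x$. Off $\widetilde E$, the image of $m$ is spanned by
$$u_1u_2,\quad u_1v_2,\quad v_1v_2,\quad s^{-1}(u_1v_2-v_1u_2)=u_1v'-v_1u'.$$
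These sections remain independent at our point. Indeed, the first three span $A_x$, and the class of the last in $(x\cdot V_4)/A_x=x\otimes(V_4/x)$ is
\begin{equation}\label{xi}
u\otimes\xi(v)-v\otimes\xi(u)\ne0.
\end{equation}
The spaces $x\cdot y$ thus extend to a rank-$4$ subbundle $\cK\subset\fg\otimes\cO$. As we divided by $s$ once,
$$\det\cK^*\simeq(\cO_Q(2)\boxtimes\cO_Q(2))(-\widetilde E).$$
Its $\kappa$-orthogonal $\cK^\perp$ has rank $6$ and the same determinant as $\cK$. It is invariant under the exchange of factors, hence defines an equivariant morphism $j:Q^{[2]}\to G$, and $r^*j^*\cO_G(1)$ is as stated.

The morphism $j$ is injective. A fiber of $\cK$ is a space of quadratic forms on $V_4^*$ whose common zero set is the union of the annihilators of $x$ and $y$. It therefore determines $\{x,y\}$ and, when $x=y$, it determines $\C\xi$ by (\ref{xi}).

If $x$ and $y$ are transverse, $(x\cdot y)^\perp=A_x\oplus A_y$ by (\ref{abelian}). The form $\sigma_0$ vanishes on this space, since among any three elements of $A_x\cup A_y$, two commute. Hence the image of $j$ is a closed irreducible subset of $Y_{\sigma_0}$ of dimension $6$.

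The locus where the tangent space to $Y_{\sigma_0}$ has dimension $>6$ is closed and stable, so it is empty by the two lemmas. It follows that near any point of $j(Q^{[2]})$, the scheme $Y_{\sigma_0}$ is smooth of dimension $6$ and coincides with $j(Q^{[2]})$. Thus $j(Q^{[2]})$ and its complement in $Y_{\sigma_0}$ are both closed and stable. They cannot both contain $[\fb]$, so the complement is empty. Finally, a bijective morphism between smooth complex varieties is an isomorphism.
\end{proof}

\section{A smooth specialization of $Y_\sigma$}\label{s3}

We prove Theorem \ref{main} in this section, by moving $\sigma_0$ in the direction of a form $\tau\in\bigwedge^3\fg^*$.

The spaces $A_x$ are the fibers of the bundle $\cA=\Sym^2\cS_2$ on $Q$, and $\bigwedge^3\cA^*=\cO_Q(3)$. Restricting $\tau$ to $\cA$ therefore gives a cubic
$$f_\tau\in H^0(Q,\cO_Q(3)).$$
The map $\tau\mapsto f_\tau$ is linear, equivariant, and nonzero. Its target, the space of harmonic cubics, is an irreducible representation, so it is surjective. Let $U\subset\bigwedge^3\fg^*$ be the dense Zariski open set where $S_\tau:=\{f_\tau=0\}$ is a smooth surface. This surface is a K3 surface of degree $6$, whose hyperplane class we denote by $\ell$.

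\begin{prop}\label{family}
There are a Zariski open neighborhood $B$ of $U\times\{0\}$ in $U\times\C$ and a closed subscheme $\cY\subset G\times B$, smooth over $B$, whose fiber at $(\tau,t)$ is $Y_{\sigma_0+t\tau}$ if $t\ne0$, and $j(S_\tau^{[2]})$ if $t=0$. The Pl\"ucker class on $S_\tau^{[2]}$ is $2\ell-\delta$.
\end{prop}

\begin{proof}
We identify $Y_{\sigma_0}$ with $Q^{[2]}$, and first determine the cokernel of $d\sigma_0$. Let $\cN=r_*p_1^*\cO_Q(3)$ be the rank-$2$ bundle with fiber $H^0(Z,\cO_Z(3))$ at $[Z]\in Q^{[2]}$. The inclusion $p_1^*\cA\subset r^*\cS_6$ holds at transverse pairs, hence everywhere. It induces a map $r^*\bigwedge^3\cE_6\to p_1^*\cO_Q(3)$ and, by adjunction, a map
$$\rho:{\textstyle\bigwedge^3}\cE_6\vert_{Y_{\sigma_0}}\to\cN.$$
The value of the section $\rho(\tau)$ at $[Z]$ is $f_\tau\vert_Z$. So the zero scheme of $\rho(\tau)$ is $S_\tau^{[2]}$ and, $\cO_Q(3)$ being very ample, $\rho$ is surjective.

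At a transverse pair $\{x,y\}$, the map $\rho$ restricts $3$-forms to $A_x$ and to $A_y$. These subalgebras are abelian, so (\ref{diff}) gives $\rho\circ d\sigma_0=0$. By Proposition \ref{six}, $d\sigma_0$ has rank $24-6=18$ everywhere on $Y_{\sigma_0}$. Its image is therefore $\Ker\rho$.

Near a point of $Y_{\sigma_0}$, choose equations $z_1,\dots,z_{18}$ for $Y_{\sigma_0}$ in $G$, and write $\sigma_0=\sum_{i=1}^{18}z_i\epsilon_i$, where the $\epsilon_i$ are local sections of $\bigwedge^3\cE_6$. Along $Y_{\sigma_0}$, we have $d\sigma_0=\sum dz_i\otimes\epsilon_i$, so the $\epsilon_i$ form a basis of $\Ker\rho$ there. Complete them to a local frame $(\epsilon_1,\dots,\epsilon_{20})$ and write $\tau=\sum_{i=1}^{20}\tau_i\epsilon_i$. For $t\ne0$, the scheme $Y_{\sigma_0+t\tau}$ is locally defined by
\begin{equation}\label{equations}
z_1+t\tau_1=\dots=z_{18}+t\tau_{18}=\tau_{19}=\tau_{20}=0.
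\end{equation}
For $t=0$ and $\tau\in U$, these $20$ equations define the zero scheme $S_\tau^{[2]}$ of $\rho(\tau)$, which is smooth of codimension $20$ in $G$. By the Jacobian criterion, the scheme (\ref{equations}) is smooth over $U\times\C$ along $t=0$. In particular, it is the closure of its part where $t\ne0$.

Now let $\cY$ be the schematic closure in $G\times U\times\C$ of the family $(Y_{\sigma_0+t\tau})_{t\ne0}$. Its points with $t=0$ lie over $Y_{\sigma_0}$, and near each of them it is defined by (\ref{equations}). As $\cY$ is proper over $U\times\C$, it is smooth over a Zariski neighborhood $B$ of $U\times\{0\}$. The last assertion follows from Proposition \ref{six}.
\end{proof}

It remains to pass from degree $6$ to degree $22$. We use two classical facts.

\smallskip

(A) Let $R$ be a K3 surface and let $\lambda$ be a primitive line bundle whose class is in the positive cone. The deformation class of $(R,\lambda)$, hence that of $(R^{[2]},a\lambda-b\delta)$ for given $a$ and $b$, depends only on $\lambda^2$. Indeed, on a very general small deformation of the pair, $\lambda$ generates the Picard group and is ample, and the moduli space of polarized K3 surfaces of given degree is irreducible (\cite{huy}, Chapter 6).

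\smallskip

(B) Let $R\subset\P^3$ be a smooth quartic containing no line, with hyperplane class $H$. Sending a length-$2$ subscheme to the residual intersection of $R$ with the line that it spans defines a regular involution $\iota$ of $R^{[2]}$ (\cite{be2}). It acts on $H^2(R^{[2]},\Z)$ by
$$\iota^*\alpha=(\alpha,H-\delta)\,(H-\delta)-\alpha$$
(\cite{og1}, \S4.1.2).

\begin{lemm}\label{conic}
For $\tau\in U$ and any polarized K3 surface $(S,h)$ of degree $22$, the pairs $(S_\tau^{[2]},2\ell-\delta)$ and $(S^{[2]},10h-33\delta)$ are deformation-equivalent.
\end{lemm}

\begin{proof}
Let $C=\{g_1=g_2=0\}\subset\P^3$ be a smooth conic, and let $R=\{g_1k_3+g_2k_2=0\}$ be a general quartic containing it (the subscripts are the degrees). This quartic is smooth off $C$ by Bertini's theorem, and along $C$ because $k_2$ and $k_3$ have no common zero there. The lines disjoint from $C$, the lines that meet $C$ without lying in its plane, and the lines in that plane form families of dimensions $4$, $3$, and $2$. Containing such a line imposes respectively $5$, $4$, and $3$ conditions on $(k_3,k_2)$. Hence $R$ contains no line.

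We have $H^2=4$, $H\cdot C=2$, and $C^2=-2$. The classes
$$h'=2H+C\quad{\rm and}\quad\ell'=7H-5C$$
have squares $22$ and $6$, so they are primitive. They are in the positive cone, since $h'\cdot H=10$ and $\ell'\cdot H=18$. Now $(10h'-33\delta,H-\delta)=100-66=34$, and (B) gives
$$\iota^*(10h'-33\delta)=34(H-\delta)-(20H+10C-33\delta)=2\ell'-\delta.$$
The pairs $(R^{[2]},10h'-33\delta)$ and $(R^{[2]},2\ell'-\delta)$ are thus isomorphic, and we apply (A) to each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega\subset\bigwedge^3V_{10}^*$ be the set of forms which, as sections of $\bigwedge^3\cE_6$, are transverse to the zero section. It is Zariski open, hence connected, and the $Y_\sigma$ form a smooth projective family over it. It contains every $\sigma$ for which $Y_\sigma$ is smooth of dimension $4$, in particular $\sigma_0+t\tau$ for $(\tau,t)\in B$ and $t\ne0$. By Proposition \ref{family}, for all $\sigma\in\Omega$, the pair $(Y_\sigma,\cO_{Y_\sigma}(1))$ is deformation-equivalent to $(S_\tau^{[2]},2\ell-\delta)$. By Lemma \ref{conic}, it is deformation-equivalent to $(S^{[2]},10h-33\delta)$.

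The projective manifold $Y_\sigma$ is therefore connected and simply connected, with $h^{2,0}=1$ and $c_1=0$, and so its canonical bundle is trivial. Its cohomology ring is that of $S^{[2]}$, where the identity
$$\int\alpha^2\beta^2=(\alpha,\alpha)(\beta,\beta)+2(\alpha,\beta)^2$$
shows that a nonzero complex class $\alpha$ of degree $2$ has nonzero square. If $\eta$ is a nonzero holomorphic $2$-form on $Y_\sigma$, the form $\eta^2$ is thus a nonzero section of a trivial line bundle, and $\eta$ is symplectic.
\end{proof}

\section{The vanishing cohomology of $F_\sigma$}\label{s4}

We now deduce Theorem \ref{hodge}. We use the following results of Lefschetz theory (\cite{vo}, Chapters 1--3). Let $k:X\hookrightarrow X'$ be a smooth hyperplane section, of even dimension $n$, of a smooth projective variety.
\begin{itemize}
\item The map $k_*:H_d(X,\Z)\to H_d(X',\Z)$ is bijective for $d<n$ and surjective for $d=n$.
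\item For $d=n$, its kernel is generated by vanishing cycles, which have self-intersection $\pm2$.
\item As $X$ ranges over the smooth hyperplane sections, the local system $H^n(X,\Q)_\van$ is irreducible.
\end{itemize}
Recall also that the fundamental group of a dense Zariski open subset of a smooth variety surjects onto that of the variety. A local system therefore has the same local subsystems as its restriction to such a subset.

Let $\Omega'\subset\Omega$ be the dense Zariski open set where $F_\sigma$ is also smooth, and let $\sigma\in\Omega'$. Write $G':=G(3,V_{10})$, let $k:F_\sigma\hookrightarrow G'$ and $i:Y_\sigma\hookrightarrow G$ be the inclusions, and let $\Lambda\subset H^{20}(F_\sigma,\Z)$ be the kernel of $k_*$.

\begin{lemm}\label{eleven}
{\rm 1)} The rank of $\Lambda$ is even.

{\rm 2)} The map $q_*p^*$ is not zero on $\Lambda$.
\end{lemm}

The Schubert variety used in the proof was introduced in \cite{dv}. Together with the discriminant $11$, it also appears in the work of Benedetti and Song \cite{bs}, who refine Theorem \ref{hodge} to an integral isometry.

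\begin{proof}
The ring $H^\bullet(G',\Z)$ is generated by the Chern classes $c_1,c_2,c_3$ of $\cE_3$. Its ideal of relations is generated by the terms of weights $8$, $9$, and $10$ of $(1-c_1+c_2-c_3)^{-1}$. Modulo $c_1$, the first two of these are $c_2^4-3c_2c_3^2$ and $c_3^3-4c_2^3c_3$. In weight $11$ and modulo $c_1$, we are left with the generators $c_2^4c_3$ and $c_2c_3^3$, and with the relations $c_2^4c_3=3c_2c_3^3$ and $c_2c_3^3=4c_2^4c_3$. Hence
\begin{equation}\label{coker}
H^{22}(G',\Z)/c_1H^{20}(G',\Z)\simeq\Z/11\Z,\quad\hbox{with generator }c_2c_3^3.
\end{equation}

1) Since $H_{19}(F_\sigma,\Z)=0$, the group $H^{20}(F_\sigma,\Z)$ is torsion-free, hence is a unimodular lattice. The map $k^*$ is the transpose of the surjection $k_*$, so it embeds $H^{20}(G',\Z)$ as a primitive sublattice, with orthogonal complement $\Lambda$. As $k_*k^*$ is multiplication by $c_1$, this sublattice has discriminant $\pm11$ by (\ref{coker}), and the same then holds for $\Lambda$. Moreover, $\Lambda$ is even, being generated by vanishing cycles. The intersection form on $\Lambda/2\Lambda$ is thus nondegenerate and alternating, so the rank is even.

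2) By Theorem \ref{main}, the Pl\"ucker class of $Y_\sigma$ is primitive, so there is a class $a\in H_2(Y_\sigma,\Z)$ of degree $1$. Set $z=p_*q^*a\in H_{20}(F_\sigma,\Z)\simeq H^{20}(F_\sigma,\Z)$. Since $q$ is the restriction to $Y_\sigma$ of a Grassmann bundle over $G$, the class $k_*z$ is the image of $i_*a$ under the incidence correspondence between $G$ and $G'$. But $i_*a$ is the class of a line $\{[W_6]\mid V_5\subset W_6\subset V_7\}$, and the corresponding Grassmannians $G(3,W_6)$ sweep out birationally the Schubert variety
$$\{[W_3]\mid W_3\subset V_7,\ \dim(W_3\cap V_5)\ge2\}.$$
This is the locus where three sections of $\cE_3$ vanish and two others become dependent, so $k_*z=c_3^3c_2$.

If $q_*p^*$ were zero on $\Lambda$, the class $z$ would lie in $\Lambda^\perp=k^*H^{20}(G',\Z)$. Then $k_*z$ would be a multiple of $c_1$, which contradicts (\ref{coker}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge}]
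Over $\Omega'$, the map $q_*p^*$ is a morphism of local systems, and $\Lambda_\Q$ is irreducible. By Lemma \ref{eleven}, $q_*p^*$ maps $\Lambda_\Q$ isomorphically onto an irreducible local system $M$ whose rank is even and nonzero. Such a system has no nonzero morphism to a constant one, so $i_*M=0$. Therefore
$$M\subset H^2(Y_\sigma,\Q)_\van\subset P,$$
where $P$ is the primitive part of $H^2(Y_\sigma,\Q)$, that is, the orthogonal of the Pl\"ucker class for $(\ ,\ )$. By Theorem \ref{main}, $P$ has rank $22$ and Hodge numbers $1$, $20$, $1$. It is enough to show $M=P$.

Consider the family $\cY\to B$ of Proposition \ref{family}. The local system $P$ is defined on all of $B$. Its subsystem $M$ is defined on the dense Zariski open subset where $\sigma_0+t\tau\in\Omega'$, hence extends to $B$. On $U\times\{0\}$, we have
$$P=(2\ell-\delta)^\perp=H^2(S_\tau,\Q)_\van\oplus\Q(\ell-6\delta).$$
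The first summand has rank $21$. It is irreducible by Lefschetz theory for the cubic sections of $Q$, since $\tau\mapsto f_\tau$ is a linear surjection. The rank of $M$ is therefore $0$, $1$, $21$, or $22$. Being even and nonzero, it is $22$.
\end{proof}

\section{Further comments}

The same family also accounts for the number of moduli found in \cite{dv}.

\begin{coro}
The period map of the family $(Y_\sigma)_{\sigma\in\Omega}$ has generic rank $20$.
\end{coro}

\begin{proof}
The period domain of $P$ has dimension $20$. Consider the period map of $\cY\to B$ near a general point $(\tau,0)$. A general K3 surface of degree $6$ is a cubic section of $Q$. By the local Torelli theorem for K3 surfaces, the restriction of the period map to $U\times\{0\}$ is thus a submersion to the hypersurface defined by $\ell-6\delta$.

Suppose that the rank is at most $19$ everywhere. It is then constant near $(\tau,0)$, and a neighborhood of this point maps into the same hypersurface. So $\ell-6\delta$ remains a Hodge class on a nonempty open subset of $\Omega'$. By analytic continuation, all its monodromy translates are Hodge classes. They span $P$, because $P=M$ is irreducible. This contradicts $h^{2,0}=1$.
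\end{proof}

As a check, Proposition \ref{family} gives $3(2\ell-\delta,2\ell-\delta)^2=3\cdot22^2=1452$ for the degree of $Y_\sigma$, which is the value obtained by computer in \cite{dv}.

\end{document}
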